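# Paired phase of Bose condensed light in a single sample: polarization percolation effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleurov and Kuklov proposed that frozen orientational disorder of the dye can pair the photons of a 2D condensate without any attraction. Their argument is of the mean field type, and the one-photon order disappears in it only after averaging over the disorder. Here it is proved that their free energy functional, placed on a lattice, has a phase which is paired in almost every individual sample. The dye forms domains of size $\ell$ with axes pointing at random along X, Y or Z. Suppose that neither the X nor the Y domains percolate while their union does, as happens when the three axes are equally likely. Then, for $e^{-c\ell}\le T\le c/\ell$, the one-photon density matrix decays exponentially and the two-photon one obeys a power law lower bound. All fluctuations of the amplitudes, phases and polarization are included. The one-photon order is shown to return when one type of domain percolates, and also on cooling at fixed disorder.

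## I. Introduction

Condensation of light in dye filled cavities [1] has provided a 2D Bose gas with two polarizations, whose interactions and disorder both come from the dye. Fleurov and Kuklov [2] derived a Gross-Pitaevskii functional for this system and predicted a *geometrically* paired photonic superfluid (2PSF), as opposed to the usual one-photon superfluid (1PSF). In their picture the light follows a frozen unit vector $\vec n(x)$ containing vortices, so that $\vec\psi=\vec n\,\Phi$, where the scalar $\Phi$ has algebraic order. The average over $\vec n$ destroys the order of $\vec\psi$ and spares that of $\vec\psi^{\,2}$. Their later work [3] treats mobile molecules, also at the mean field level.

This prediction has a limitation which goes beyond the approximations used. In any given sample the one-photon density matrix is $n_i(x)n_j(y)\langle\Phi^*(x)\Phi(y)\rangle$. It has the same norm and the same nonzero eigenvalues as the density matrix of $\Phi$. Each sample therefore remains a one-photon quasi-condensate, with a complicated mode function. Ref. [2] refers to this as hidden order. A pair condensate in the sense of Yang [4] requires the one-photon coherence to be absent in the sample itself.

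Related effects have been discussed for superconductors. Disorder can leave charge-$4e$ order in pair density waves [5] and can favor it in nematic superconductors [6]. Such order can also nucleate on a nematic domain wall [7]. These studies rely on effective field theory or mean field arguments. Pairing by destructive interference is known in periodic Josephson networks [8]. A paired phase has been established rigorously in the generalized XY model [9,10], where the pair hopping is postulated and the single-particle hopping is taken to be weak everywhere.

Here we prove that orientational disorder produces a true pair condensate in the functional of Ref. [2]. The interaction is repulsive, and the photon hopping is uniform and of arbitrary strength. The disorder consists of domains rather than vortices. A single photon keeps its polarization and is confined to a finite cluster of like domains. Two photons can change polarization together at a domain wall, so pairs use both types of domain. The geometry is that of polychromatic percolation [11].

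Sec. II defines the disorder and the correlators. Sec. III presents the free energy and the published results on which we rely. The main theorem is stated and proved in Sec. IV, with two technical steps left to the Appendices. Its scope is discussed in Sec. V.

## II. Order and disorder parameters

The light is a classical field $\vec\psi_x\in\mathbb C^2$ on the sites $x$ of a finite set $\Lambda\subset\mathbb Z^2$, and $\vec\psi=0$ outside $\Lambda$. Distances $|x-y|$ are counted in lattice steps. We write

$$\vec\psi=(\psi_X,\psi_Y)=(u,\,iv).$$

The domains are bricks of $2\ell\times\ell$ sites, with each row of bricks shifted by $\ell$ relative to the previous one. Every brick has six neighbors, so the bricks form a triangular lattice. Non-adjacent bricks are more than $\ell$ apart. Independently in each brick, the residual dipolar axis $\vec d$ is the unit vector along X, Y or Z, with probabilities $p_X,p_Y,p_Z$. The X and Y bricks will be called *bright*. The disorder average is denoted by $\mathbb E$ and the thermal average in a given sample by $\langle\cdots\rangle$.

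The correlators of interest are

$$G_1^\Lambda(x,y)=\langle\vec\psi_x^{\,*}\cdot\vec\psi_y\rangle,\qquad G_2^\Lambda(x,y)=\langle Q_x^*Q_y\rangle,\qquad Q=\psi_X^2-\psi_Y^2=u^2+v^2. \tag{1}$$

It will be seen that both are non-negative and that $G_1$ bounds every element of the one-photon density matrix.

Since $G_k$ varies from one domain to the next, we sum it over blocks. Divide the lattice of bricks into rhombi $B_i$, $i\in\mathbb Z^2$, of $L\times L$ bricks, and put

$$F_k(i,j)=\liminf_{\Lambda\uparrow\mathbb Z^2}\sum_{x\in B_i,\;y\in B_j}G_k^\Lambda(x,y).$$

We say that $G_k$ has *algebraic order* if, for some $L$ and some $c'>0$,

$$\mathbb E\,F_k(0,j)\ge c'/|j|\qquad\text{for all } j\ne0. \tag{2}$$

This is a property of a single sample. By the ergodic theorem, in almost every sample the spatial average of $F_k(i,i+j)$ over $i$ equals the left side of Eq. (2).

## III. The free energy

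The Gibbs weight is $e^{-\beta U}$, where $\beta=1/T$ and

$$U=t\sum_{x\sim y}|\vec\psi_x-\vec\psi_y|^2+\sum_x\Big[-\mu_\perp|\vec\psi_x|^2-(\mu_\parallel-\mu_\perp)|\vec d_x\cdot\vec\psi_x|^2+g\big(2|\vec\psi_x|^4+|\vec\psi_x\cdot\vec\psi_x|^2\big)\Big]. \tag{3}$$

The first sum runs over pairs of nearest neighbors. This is the lattice form of the functional of Ref. [2], with the bare chemical potential absorbed in $\mu_\parallel$ and $\mu_\perp$. We take any $t,g>0$ and any

$$\mu_\parallel>0>\mu_\perp .$$

This is the range, considered in Ref. [2], where only the polarization along the local axis is above threshold. The field $u$ sees the chemical potential $\mu^u_x=\mu_\parallel$ in the X bricks and $\mu^u_x=\mu_\perp$ elsewhere. The same holds for $v$ and the Y bricks.

The energy unit is fixed, and $T\le1$ throughout. Positive constants $c,C,\ell_0$ depend only on $t,g,\mu_\parallel,\mu_\perp$ and the probabilities. They may change from line to line.

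### A. Amplitudes and phases

The quartic term of Eq. (3) is

$$g\big[3|u|^4+3|v|^4+4|u|^2|v|^2-2\,\mathrm{Re}\,(u^{*2}v^2)\big].$$

It is positive, but its last part converts two X photons into two Y photons with a ferromagnetic sign. No term converts a single photon, because $U$ is invariant under $u\to-u$.

Call each of the variables $u_x$ and $v_x$ a *mode* $\nu$, and write it as $r_\nu e^{i\varphi_\nu}$. Then

$$\beta U=\beta E(r)+\sum_eK_e\,[1-\cos(n_e\nabla_e\varphi)], \tag{4}$$

$$E(r)=t\sum_{\nu\sim\nu'}(r_\nu-r_{\nu'})^2+\sum_\nu(3gr_\nu^4-\mu_\nu r_\nu^2)+2g\sum_x|u_x|^2|v_x|^2. \tag{5}$$

There are two kinds of links $e$.

- A *hopping* link $\nu\sim\nu'$ joins like polarizations on neighboring sites. It has $n_e=1$ and $K_e=2\beta t\,r_\nu r_{\nu'}$.
- A *conversion* link joins the two modes of one site. It has $n_e=2$ and $K_e=2\beta g|u_x|^2|v_x|^2$.

### B. Known results

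**(G) Ginibre's inequalities** [12]. Consider functions of the form (monomial in the amplitudes) × (cosine of an integer combination of the phases). Let the Gibbs weight be the exponential of a non-negative combination of such functions, with the amplitudes either fixed or having independent a priori distributions. Then the average of any such function is non-negative and increases with every coupling. The same is true for monomials in a real field with even a priori distributions.

Thus correlations can only decrease if a link is weakened or removed. They also decrease if a mode is split into copies, since splitting removes an infinite coupling.

Applying (G) at fixed amplitudes gives $G_1,G_2\ge0$, term by term. The symmetry $u\to-u$ gives $\langle u_x^*v_y\rangle=0$. Hence the one-photon density matrix is diagonal in X, Y and is bounded by $G_1$.

**(P) Site percolation on the triangular lattice** [13]. For $p<1/2$ the connection probability decays exponentially. For $p>1/2$ the probability of crossing an $L\times L$ or a $2L\times L$ parallelogram, in either direction, tends to one as $L\to\infty$. The probability that several connections are realized on disjoint sets is at most the product of their probabilities [14].

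**(D) Domination** [15]. There is $\varepsilon_0>0$ with the following property. Suppose that each bond of $\mathbb Z^2$ is present with probability at least $1-\varepsilon_0$, conditionally on the state of all bonds that do not touch it. Then the set of present bonds stochastically dominates independent percolation of density $0.9$.

**(V) The diluted Villain model.** Let $V_\tau(\Theta)=\sum_me^{-m^2\tau/2}e^{im\Theta}$. For a set $\mathcal S$ of bonds of $\mathbb Z^2$, let $\Gamma_{\mathcal S}(i,j)=\langle\cos(\Theta_i-\Theta_j)\rangle$ for the weight $\prod_{b\in\mathcal S}V_{\tau_0}(\nabla_b\Theta)$. Villain weights are limits of chains of cosine links, so by (G) their correlations increase with the bond set and with each $1/\tau$. If $\mathcal S$ is independent percolation of density $0.7$, there are $\tau_0,c_0>0$ such that

$$\mathbb E\,\Gamma_{\mathcal S}(0,j)\ge c_0/|j| . \tag{6}$$

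This is a case of Theorem 1.2 of Dario, van Engelenburg and Garban [16] and of the remark following it. It extends the Fröhlich-Spencer theorem [17] to diluted lattices.

## IV. Phases of the photonic condensate

Let $\kappa=\ln(1+|\mu_\perp|/4t)$.

**Theorem.** *For all $\ell\ge\ell_0$ the following statements hold.*

*(a) If $p_X,p_Y<1/2$ and $T\ge e^{-\kappa\ell/4}$, then*

$$\mathbb E\,\sup_\Lambda G_1^\Lambda(x,y)\le C\ell^2e^{-c|x-y|/\ell}. \tag{7}$$

*In almost every sample, for each $x$ there is a finite $C_x$ such that $G_1^\Lambda(x,y)\le C_xe^{-c|x-y|/2\ell}$ for all $y$ and $\Lambda$.*

*(b) If $p_X+p_Y>1/2$ and $T\le c/\ell$, then $G_2$ has algebraic order.*

*(c) $G_1$ has algebraic order if $\max(p_X,p_Y)>1/2$ and $T\le c/\ell$. It also has algebraic order if $p_X+p_Y>0$ and $T\le T_1(\ell)$, for some $T_1(\ell)>0$.*

Parts (a) and (b) together establish the 2PSF phase in the region

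$$\max(p_X,p_Y)<\tfrac12<p_X+p_Y,\qquad e^{-\kappa\ell/4}\le T\le c/\ell. \tag{8}$$

This region contains the unbiased ensemble $p_X=p_Y=p_Z=1/3$. The ratio of the two limiting temperatures grows exponentially with $\ell$.

### A. Loss of the one-photon order

Let $\mathcal X$ be the set of sites in X bricks. Its connected components will be called clusters. By (P) they are almost surely finite, and distinct clusters are more than $\ell$ apart.

*Step 1: comparison with one real field.* For a finite set $D$, let $S_D(x,y)=\langle\sigma_x\sigma_y\rangle$ for a real field $\sigma$ which vanishes outside $D$ and has the energy

$$t\sum_{x\sim y}(\sigma_x-\sigma_y)^2+\sum_x(3g\sigma_x^4-\mu_x^u\sigma_x^2).$$

We claim that

$$\langle u_x^*u_y\rangle\le2S_\Lambda(x,y). \tag{9}$$

Condition on all $|v_x|$. The repulsion $4g|u|^2|v|^2$ then becomes part of the a priori distribution of each $|u_x|$, so (G) applies with the $|u_x|$ fluctuating. An infinite field which sets all the phases of $v$ to zero can only increase the left side of Eq. (9).

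With $v$ real and $u=\sigma+i\sigma'$, the on-site energy of $u$ is

$$-\mu^u(\sigma^2+\sigma'^2)+3g(\sigma^2+\sigma'^2)^2+2gv^2\sigma^2+6gv^2\sigma'^2 .$$

At fixed $\sigma'$, the field $\sigma$ has the energy which defines $S_\Lambda$, plus a non-negative mass term. By (G), $\langle\sigma_x\sigma_y\rangle\le S_\Lambda(x,y)$. The same argument applies to $\sigma'$, and Eq. (9) follows.

*Step 2: three properties of $S_D$.* First, integration by parts gives

$$T=2t\sum_{y\sim x}\langle\sigma_x(\sigma_x-\sigma_y)\rangle-2\mu^u_x\langle\sigma_x^2\rangle+12g\langle\sigma_x^4\rangle .$$

At a site where $s=\langle\sigma_x^2\rangle$ is largest, the first sum is non-negative by the Schwarz inequality. Hence $12gs^2-2\mu_\parallel s\le1$, and

$$S_D(x,y)\le C. \tag{10}$$

Second, if $D$ avoids $\mathcal X$, then (G) allows us to drop the quartic term. The Gaussian propagator is bounded by $\frac T2(|\mu_\perp|-t\nabla^2)^{-1}$. Expanding it in the hopping gives

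$$S_D(x,y)\le\frac{T}{2|\mu_\perp|}\,e^{-\kappa|x-y|}\qquad(D\cap\mathcal X=\emptyset). \tag{11}$$

Third, a real quartic field with site dependent masses obeys the Simon-Lieb inequality [18,19]. For $x\in A\subset D$,

$$S_D(x,y)\le S_A(x,y)+2\beta t\sum_{z\in A,\ z'\in D\setminus A,\ z\sim z'}S_A(x,z)\,S_D(z',y). \tag{12}$$

*Step 3: expansion in clusters.* Take $A=D\setminus\mathcal X$ in Eq. (12) and use Eq. (11). This gives

$$S_D(x,y)\le CTe^{-\kappa|x-y|}+C\sum_{w\in D\cap\mathcal X}e^{-\kappa|x-w|}S_D(w,y). \tag{13}$$

For $x\in\mathcal X$ the inequality holds trivially, because of the term $w=x$.

Now let $w$ belong to a cluster $\mathcal C$ and let $y\notin\mathcal C$. Apply Eq. (12) starting from $y$, with $A=D\setminus\mathcal C$, and use Eq. (10):

$$S_D(w,y)\le C\beta\sum_{z\in\mathcal C}\ \sum_{z'\sim z}S_{D\setminus\mathcal C}(z',y).$$

Inserting Eq. (13) for the set $D\setminus\mathcal C$, we obtain

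$$S_D(w,y)\le C\sum_{z\in\mathcal C}\Big[e^{-\kappa|z-y|}+\beta\sum_{w'\in(D\cap\mathcal X)\setminus\mathcal C}e^{-\kappa|z-w'|}\,S_{D\setminus\mathcal C}(w',y)\Big]. \tag{14}$$

By Eq. (10) this is also true for $y\in\mathcal C$.

Each use of Eq. (14) removes one cluster from $D$, so no cluster is visited twice and the iteration terminates. The result is

$$S_\Lambda(x,y)\le Ce^{-\kappa|x-y|}+C\sum_{n\ge1}(C\beta)^{n-1}\sum_{\{w_s,z_s\}}e^{-\kappa|x-w_1|}\Big[\prod_{s=1}^{n-1}e^{-\kappa|z_s-w_{s+1}|}\Big]e^{-\kappa|z_n-y|}. \tag{15}$$

Here $w_s$ and $z_s$ lie in the same cluster, and the $n$ clusters are distinct. In particular $|z_s-w_{s+1}|>\ell$. The right side does not depend on $\Lambda$.

*Step 4: the disorder average.* Distinct clusters use disjoint sets of bricks. By (P), the probability that a given sequence $\{w_s,z_s\}$ appears in Eq. (15) is therefore at most $\prod_sCe^{-c_1|w_s-z_s|/\ell}$, with $c_1>0$.

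Put $\lambda=c_1/2\ell$, which is less than $\kappa/2$ for large $\ell$. Multiply the average of Eq. (15) by $e^{\lambda|x-y|}$, distribute this factor over the steps by the triangle inequality, and sum over $y$. Each passage through a cluster contributes at most $C\ell^2$. Each jump between clusters contributes at most $\sum_{|z|>\ell}e^{-\kappa|z|/2}\le Ce^{-\kappa\ell/3}$. Thus

$$\sum_ye^{\lambda|x-y|}\,\mathbb E\sup_\Lambda S_\Lambda(x,y)\le C+C\ell^2\sum_{n\ge0}\big(C\beta\ell^2e^{-\kappa\ell/3}\big)^n. \tag{16}$$

For $\beta\le e^{\kappa\ell/4}$ and large $\ell$ the ratio of the series is below $1/2$. The field $v$ is treated in the same way, which proves Eq. (7).

By Eq. (7), the random quantity $\sum_ye^{c|x-y|/2\ell}\sup_\Lambda G_1^\Lambda(x,y)$ has a finite mean. It is therefore finite in almost every sample, and (a) is proved. ∎

### B. Geometrically paired condensate

The couplings $K_e$ fluctuate with the amplitudes. The repulsion between $u$ and $v$ prevents the use of (G) for these fluctuations, and a direct estimate is needed. It must also cover the weak field which leaks across a domain wall, since that is where the conversion takes place.

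Let $R^2=\mu_\parallel/4g$, and fix an integer $k\ge\pi\sqrt{6t/\mu_\parallel}$. For a set of sites $D$, let $\mathcal F_D$ denote the values of $\min(r_\nu,R)$ for all modes at sites outside $D$.

**Lemma 1.** *For every $n$ there are $a_n\in(0,R)$ and $C_n$, independent of $\ell$, $T$, $\Lambda$ and the sample, with the following property. If $D\subset\Lambda$ is connected, has at most $n$ sites and contains a $k\times k$ square of X sites, then the thermal probability obeys*

$$P\big(\min_{x\in D}|u_x|<a_n\ \big|\ \mathcal F_D\big)\le C_nT.$$

*The same holds for $v$ and the Y sites.*

The second ingredient converts a network with both kinds of links into a Villain model for the phase of the pairs.

**Lemma 2.** *Let each bond of a finite set $\mathcal S$ of bonds of $\mathbb Z^2$ be replaced by its own chain of at most $n$ links, each with the weight $e^{K\cos\nabla\varphi}$ or $e^{K\cos2\nabla\varphi}$. There is an absolute constant $C_V$ such that, for $K\ge C_Vn$,*

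$$\langle\cos2(\varphi_i-\varphi_j)\rangle\ge\mathbb E_{\mathcal P}\,\Gamma_{\mathcal S\cap\mathcal P}(i,j),$$

*where $\mathcal P$ is independent percolation of density $0.9$. If all the links are of the first kind, the same bound holds for $\langle\cos(\varphi_i-\varphi_j)\rangle$.*

The lemmas are proved in Appendices A and B. We now prove (b), taking $\ell\ge k$. The passage to blocks follows the approach of Dario and Garban [20] to the diluted XY model.

*Step 1: open bonds.* Call a bond $b=\{i,j\}$ of $\mathbb Z^2$ *open* if two conditions hold:

- each of $B_i$ and $B_j$ is crossed by bright bricks in both directions;
- $B_i\cup B_j$ is crossed by bright bricks in the long direction.

Bonds which do not touch are independent. Since $p_X+p_Y>1/2$, (P) and (D) allow us to fix $L$ so that the set $\mathcal O$ of open bonds dominates independent percolation of density $0.9$.

In each block which has both crossings, select one crossing in each direction. They share a brick. Choose a site of this brick, and let the *root* $o_i$ be its $u$ mode if the brick is of type X, and its $v$ mode otherwise. For an open bond, the long crossing meets the transverse crossings of both blocks. The two root bricks are therefore joined by a chain of bright bricks within $B_i\cup B_j$.

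*Step 2: paths of modes.* Follow this chain using $u$ modes in the X bricks and $v$ modes in the Y bricks. To pass from an X brick to a Y brick, hop in the $u$ layer to the first site of the Y brick and take the conversion link there. The opposite passage is analogous. The result is a self-avoiding path $\gamma_b$ from $o_i$ to $o_j$ with at most $C\ell$ links. No link belongs to more than four such paths.

Every $u$ mode of $\gamma_b$ lies in, or next to, an X brick of the chain. It therefore belongs to a set $D\subset B_i\cup B_j$ to which Lemma 1 applies with $n=k^2+1$. The same is true for the $v$ modes. Put $a=a_{k^2+1}$.

*Step 3: strong bonds.* Fix the sample and keep only the open bonds whose blocks lie in $\Lambda$. Call such a bond *strong* if all the amplitudes on $\gamma_b$ are at least $a$.

Since $a<R$, the state of the bonds not touching $b$ is determined by $\mathcal F_D$ for each of the above sets $D$. By Lemma 1, the conditional probability that $b$ fails to be strong is at most $C\ell T$. For $T\le c/\ell$ this is below $\varepsilon_0$. By (D), the set $\mathcal S$ of strong bonds dominates an independent thinning, of density $0.9$, of the open bonds that were kept.

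*Step 4: the phases.* Now fix the amplitudes as well, and make the following changes.

1. Remove all links outside the strong paths.
2. Divide each remaining coupling into four equal parts, and give one part to each path which uses the link.
3. Give each path its own copies of its interior modes.
4. Lower all couplings to $K=\frac\beta2\min(ta^2,ga^4)$.

By (G), none of these changes increases $\langle\cos2(\varphi_{o_i}-\varphi_{o_j})\rangle$. The result is the network of Lemma 2 with $n\le C\ell$, and its condition $K\ge C_Vn$ holds for $T\le c/\ell$.

For $i\ne j$, the function $\Gamma_{\mathcal S\cap\mathcal P}(i,j)$ vanishes unless both roots are ends of strong paths. In that case both root amplitudes are at least $a$. All terms of $G_2$ are non-negative, so we may retain only the term of the two roots:

$$\sum_{x\in B_i,\,y\in B_j}G_2^\Lambda(x,y)\ge a^4\,\big\langle\mathbb E_{\mathcal P}\,\Gamma_{\mathcal S\cap\mathcal P}(i,j)\big\rangle .$$

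Use Step 3 and let $\Lambda\uparrow\mathbb Z^2$. In every sample,

$$F_2(i,j)\ge a^4\,\mathbb E_{\mathcal P'}\,\Gamma_{\mathcal O\cap\mathcal P'}(i,j), \tag{17}$$

where $\mathcal P'$ is independent percolation of density $0.81$. By Step 1, $\mathcal O\cap\mathcal P'$ dominates independent percolation of density $0.729>0.7$. Eq. (6) then gives $\mathbb E F_2(0,j)\ge a^4c_0/|j|$, which proves (b). ∎

### C. Return of the one-photon order

If $p_X>1/2$, repeat Sec. IV B with the X bricks in place of the bright ones. The paths then contain only hopping links of the $u$ layer. The last statement of Lemma 2 gives Eq. (17) for $F_1$, with $a^2$ in place of $a^4$.

For arbitrary $p_X>0$, call a bond open if each of its two blocks contains an X brick. For large $L$ the open bonds again dominate percolation of density $0.9$. Take the roots to be $u$ modes in X bricks, and join them by arbitrary self-avoiding paths in the $u$ layer of $B_i\cup B_j$. Apply Lemma 1 to $D=B_i\cup B_j$. Its constants now depend on $\ell$, but not on $T$. Steps 3 and 4 therefore hold for all $T$ below some $T_1(\ell)>0$.

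The same arguments apply with Y in place of X, and (c) is proved. ∎

## V. Discussion

Frozen orientations and the repulsive interaction of Ref. [2] are sufficient to produce a pair condensate in the strict sense. In the region (8), the spatial average of $\sum_yG_1(x,y)$ is at most $C\ell^2$ in almost every sample, while that of $\sum_yG_2(x,y)$ is infinite. The one-photon momentum distribution is thus bounded, and the pair distribution diverges at zero momentum.

The disorder is essential. For a uniformly aligned dye, $p_X=1$, part (c) gives a 1PSF at the same temperatures. The pair field $Q=\psi_X^2-\psi_Y^2$ is a traceless component of the tensor $\psi_i\psi_j$, whereas the pair field singled out in Ref. [2] is the trace.

The theorem also establishes two ways of passing from 2PSF to 1PSF.

- **Aligning the dye.** Consider any two compositions with $p_X+p_Y>1/2$ and $p_Y<1/2$ which lie on opposite sides of $p_X=1/2$. For large $\ell$ and $T$ in the window (8), they belong to different phases. In this sense the boundary approaches the percolation threshold exactly.
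- **Cooling.** At a fixed composition in the region (8), tunneling between clusters eventually locks the relative signs of their fields. The change takes place between $T_1(\ell)$ and $e^{-\kappa\ell/4}$.

The result has several limitations. It concerns the classical field functional on a lattice, and the constants have not been optimized. The upper limit $T\le c/\ell$ comes from using single paths through the domains and is probably not optimal. We prove a lower bound on $G_2$, but determine neither its exponent nor the universality class of the transitions.

The in-plane axes must also be parallel or perpendicular to each other. A misalignment introduces frustrated one-photon conversion, to which (G) does not apply. We expect a sufficiently small misalignment to be harmless, because the one-photon correlations are short ranged, but this is not proved. For the same reason, the smooth vortex textures of Ref. [2] are outside the theorem.

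An experiment would require a dye immobilized in domains which are large compared with both the healing length and $1/\kappa$. The signature is the loss of one-photon fringes in a single sample, with two-photon interference surviving at much larger distances. In the phase proposed in Ref. [2], by contrast, a suitable spatially varying polarizer would recover the one-photon fringes. Here no such filter exists, since every element of the one-photon density matrix decays exponentially.

## Appendix A: Fluctuations of the amplitudes

Here we prove Lemma 1. By Eq. (4), the amplitudes have the density

$$\Big(\prod_\nu r_\nu\Big)e^{-\beta E(r)}\,W(r),\qquad W=\int d\varphi\;e^{-\sum_eK_e[1-\cos(n_e\nabla_e\varphi)]}.$$

The factor $W$ decreases with every $K_e$, and hence with every $r_\nu$. By (G), removing all the other links can only lower $\langle\cos n_e\nabla_e\varphi\rangle$. Therefore

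$$0\le-\frac{\partial\ln W}{\partial K_e}\le1-\frac{I_1(K_e)}{I_0(K_e)}\le\min(1,1/K_e). \tag{A1}$$

The last step uses the bound $I_1(K)/I_0(K)\ge(\sqrt{1+K^2}-1)/K$ on the Bessel functions [21].

*Large amplitudes.* Let $q_\nu=\max(r_\nu-R,0)$, and let $\langle\cdots\rangle_D$ be the average conditioned on $\mathcal F_D$. Under this conditioning each amplitude is either fixed below $R$, in which case $q_\nu=0$, or varies over a range containing $[R,\infty)$. In the second case, integration by parts over $[R,\infty)$ gives

$$\beta\langle q_\nu\,\partial_\nu E\rangle_D=\big\langle 1_{r_\nu>R}+q_\nu/r_\nu+q_\nu\,\partial_\nu\ln W\big\rangle_D\le2 .$$

For $r_\nu>R$ we have $r_\nu-r_{\nu'}\ge q_\nu-q_{\nu'}$ and $12gr_\nu^3-2\mu_\nu r_\nu\ge\mu_\parallel q_\nu$. The last term of Eq. (5) contributes non-negatively to $\partial_\nu E$. Hence

$$\mu_\parallel\langle q_\nu^2\rangle_D+2t\sum_{\nu'\sim\nu}\langle q_\nu(q_\nu-q_{\nu'})\rangle_D\le2T .$$

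For the mode with the largest $\langle q_\nu^2\rangle_D$ the sum is non-negative. Thus $\langle q_\nu^2\rangle_D\le2T/\mu_\parallel$ for all modes. With $R'^2=\mu_\parallel/3g>R^2$, Chebyshev's inequality gives

$$P(r_\nu>R'\,|\,\mathcal F_D)\le CT. \tag{A2}$$

*Minima of the energy.* Now condition further on all amplitudes except $\rho_x=|u_x|$, $x\in D$. The part of $E$ which depends on $\rho$ is

$$E_\zeta(\rho)=t\sum_{\substack{x\sim y\\ \{x,y\}\cap D\neq\emptyset}}(|u_x|-|u_y|)^2+\sum_{x\in D}\big[(2g|v_x|^2-\mu_x^u)\rho_x^2+3g\rho_x^4\big].$$

Here $\zeta$ stands for the values of $|v|$ in $D$ and of $|u|$ on the outer neighbors of $D$. By Eq. (A2), all of these are at most $R'$ except with probability $5nCT$. Assume that this is the case. Then $2g|v_x|^2-\mu_x^u\le-\mu_\parallel/3$ on the X sites.

The point $\rho=0$ is not a minimum of $E_\zeta$. To see this, let $f\ge0$ be the normalized lowest Dirichlet mode of the $k\times k$ square. Its eigenvalue is at most $2\pi^2/(k+1)^2$. The terms linear in $f$ are non-positive, so

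$$E_\zeta(\epsilon f)-E_\zeta(0)\le\epsilon^2\Big[\frac{2\pi^2t}{(k+1)^2}-\frac{\mu_\parallel}3\Big]+O(\epsilon^4).$$

The bracket is negative by the choice of $k$.

A minimum also cannot vanish at a site $x$ next to a site where it is positive, since then $\partial E_\zeta/\partial\rho_x<0$. As $D$ is connected, every minimum over $\rho\ge0$ is strictly positive on $D$.

Up to translation there are finitely many sets $D$ with at most $n$ sites, and finitely many patterns of $\mu^u$ on them. The parameters $\zeta$ range over a compact set, and $E_\zeta$ is continuous and uniformly confining. Consequently there are $a_n\in(0,R)$ and $\delta>0$, depending only on $n$ and the constants in Eq. (3), such that

$$E_\zeta(\rho)\ge\min E_\zeta+\delta\qquad\text{whenever}\quad\min_{x\in D}\rho_x<a_n. \tag{A3}$$

Otherwise a sequence of counterexamples would converge to a minimum which vanishes at some site.

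*Small amplitudes.* Let $W_0$ be the value of $W$ with all the couplings involving $\rho$ set to zero. There are at most $5n$ such couplings. Then $W_0$ does not depend on $\rho$, and $W\le W_0$. By Eq. (A3), the weight of the event $\min\rho<a_n$ is at most

$$C'\,W_0\,e^{-\beta\min E_\zeta}\,e^{-(\beta-1)\delta},$$

where $C'$ denotes constants which may depend on $n$.

To bound the total weight from below, integrate only over the cube $\rho^*+[0,T]^D$, where $\rho^*$ is a minimum. On this cube $\rho_x\ge a_n$ and $E_\zeta\le\min E_\zeta+C'T$. The couplings involving $\rho$ are at most $C'\beta$ there, so integration of Eq. (A1) gives $W\ge W_0(C'\beta)^{-5n}$.

The conditional probability of the event is therefore at most $C'\beta^{6n}e^{-\beta\delta}$, which is $O(T)$. Together with Eq. (A2), this proves Lemma 1. ∎

## Appendix B: Villain model for the pairs

Here we prove Lemma 2. The representation of a cosine link as a mixture of Villain weights is due to Hartman and Watson [22], and it was applied to the XY model in Refs. [16,23]. It states that for each $K$ there is a random variable $\tau>0$ such that

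$$I_{|m|}(K)/I_0(K)=\overline{e^{-m^2\tau/2}}\qquad\text{for all integers } m, \tag{B1}$$

where the bar is the average over $\tau$.

Append to each chain one more link with the weight $e^{K\cos2\nabla\varphi}$. This lowers the correlations, because the original chain is recovered by adding an infinite coupling $\cos\nabla\varphi$ on the new link.

Next integrate over the interior phases of each chain. The Fourier coefficients of its links multiply. The odd coefficients vanish because of the appended link, so the weight of the chain depends only on $\Theta=2\varphi$ at its ends.

At the Fourier index $2m$, a link of the first kind contributes $I_{2|m|}/I_0$ and a link of the second kind contributes $I_{|m|}/I_0$. By Eq. (B1), the normalized weight of the chain is $\overline{V_{\tau_b}(\nabla_b\Theta)}$. Here $\tau_b$ is a sum of independent variables, equal in law to $4\tau$ for links of the first kind and to $\tau$ for links of the second kind.

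The inequality $1-\cos2\alpha\le4(1-\cos\alpha)$ and Eq. (A1) give $1-I_2/I_0\le4/K$ and $1-I_1/I_0\le1/K$. Hence

$$\overline{1-e^{-\tau_b/2}}\le\frac{4(n+1)}K,\qquad P_0(\tau_b>\tau_0)\le\frac{4(n+1)}{K(1-e^{-\tau_0/2})}, \tag{B2}$$

where $P_0$ is the a priori law of $\tau_b$. The last expression is at most $0.1$ when $K\ge C_Vn$ and $C_V$ is large enough.

Now regard the $\tau_b$ as thermal variables. Given all the others, $\tau_b$ has the law $P_0$ reweighted by

$$\sum_me^{-m^2\tau_b/2}\,\langle\cos m\nabla_b\Theta\rangle',$$

where the prime means that the bond $b$ is removed. All the averages in this sum are non-negative, so the sum is a non-increasing function of $\tau_b$. The reweighting can therefore only lower the probability that $\tau_b>\tau_0$. It follows that the set of bonds with $\tau_b\le\tau_0$ dominates $\mathcal S\cap\mathcal P$.

At fixed $\{\tau_b\}$, remove the bonds with $\tau_b>\tau_0$ and raise the remaining $\tau_b$ to $\tau_0$. Both operations lower $\langle\cos(\Theta_i-\Theta_j)\rangle$, and the first claim of the lemma follows.

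If all links are of the first kind, omit the appended link and use the same argument with $\Theta=\varphi$. ∎
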